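# Asymptotic irreducibility of moduli of twisted orbifold sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for any gerbe on any tame orbisurface with projective coarse space, the stack of slope-semistable twisted sheaves of a given class is integral and normal once the discriminant is large.

**Contents.** 1. Introduction. 2. Notation. 3. Preliminaries on orbisurfaces and twisted sheaves. 4. Stability and dimension estimates. 5. Asymptotic properties of moduli.

## 1. Introduction

This paper extends the asymptotic irreducibility theorem for moduli of sheaves on projective surfaces to all tame orbisurfaces. Let $k$ be an algebraically closed field. An *orbisurface* is a smooth proper connected tame Deligne–Mumford stack $X$ of dimension 2 over $k$, with trivial generic stabilizer and projective coarse space. Stacky curves are allowed. We fix a polarization and a $\mathbf G_m$-gerbe $\mathscr X\to X$.

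Let $\overline K$ be the Grothendieck group of coherent $\mathscr X$-twisted sheaves, modulo the relations identifying the members of a connected flat family with constant determinant. Let $\mathrm{pt}\in\overline K$ be the class of a sheaf of length one at a non-stacky point. For $v\in\overline K$, write $\mathscr M(v)$ for the stack of slope-semistable torsion free twisted sheaves of determinant $\det v$ and class $v$.

**Theorem.** *Let $v\in\overline K$ have rank $r\ge2$, and put $v_n=v-n\,\mathrm{pt}$. Suppose that some $v_n$ is the class of a torsion free sheaf.*

1. *For all sufficiently large $n$, the stack $\mathscr M(v_n)$ is non-empty, integral, normal, and a local complete intersection of dimension $\chi(\mathscr O_X)-1-\chi(v_n,v_n)$. The codimension of the locus of singular or non-stable points tends to infinity with $n$.*
2. *The hypothesis on $v$ holds whenever, along each stacky curve, every character of the generic stabilizer has positive multiplicity in $v$. In particular it always holds if the stacky points are isolated.*
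3. *If $\mathscr X$ is trivial on the normalization of each stacky curve, then $\mathscr M(v_n)$ contains every semistable sheaf with the determinant and numerical class of $v_n$.*

Without the hypothesis on $v$, all the stacks $\mathscr M(v_n)$ are empty. Part (3) covers trivial gerbes, hence equivariant and parabolic bundles, and all gerbes on orbisurfaces with isolated stacky points. It fails for general gerbes (Example 5.5.2), which is why we use $\overline K$. Rank one is treated in Remark 5.4.2. Our lower bound on $n$ depends on $v$ and is not effective.

**Corollary.** *Over any field, let $\mathscr X\to X$ be a gerbe on a (geometric) orbisurface with isolated stacky points. Fix a rank $r\ge2$, a determinant, and a virtual representation at each stacky point, realized by some torsion free twisted sheaf over the algebraic closure. The discriminants of such sheaves lie in one residue class modulo $2r$. For every sufficiently large $\Delta$ in this class, the stack of semistable sheaves with these data and discriminant $\Delta$ is non-empty, geometrically integral and geometrically normal.*

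For ordinary sheaves on smooth surfaces, irreducibility is due to Gieseker–Li [GL] and O'Grady [O], and to Langer [La2] in positive characteristic. Lieblich [Li1, Li2] extended it to twisted sheaves. In [Li2] he also considered $\boldsymbol\mu_N$-gerbes on $A_{N-1}$-orbisurfaces, with $r$ invertible in $k$ and with multiples of the regular representation at the stacky points. Assuming that a locally free sheaf with these data exists, he found a geometrically integral component for infinitely many $\Delta$, and he left irreducibility open. The Corollary settles this and removes all of those hypotheses.

With stacky curves, the closest earlier results are the geometrically integral components found on certain root stacks in [Li3], and the work on rank two parabolic bundles in [BDP] and, for an irreducible parabolic divisor, in [BD].

We owe to O'Grady the use of Quot schemes on a curve to produce singular sheaves. The concluding count of components is the one used in [GL, O, HL, Li2]. Our proof departs from that outline in three places.

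First, we prove generic smoothness directly. As in the work of Donaldson [D] and Zuo [Z], we study the eigensheaves of a twisted endomorphism. We show that families of bounded codimension behave in a bounded way along the stacky locus. This lets us do the numerical work on a smooth cover, without the orbifold Riemann–Roch formula.

Second, when every ample curve meets the stacky locus, O'Grady's degeneration may produce only stacky singularities. We keep track of their characters in order to force a non-stacky one.

Third, we compare components by means of a cancellation theorem, which shows that $\overline K$ is the only invariant.

## 2. Notation

Let $\sigma:X\to\overline X$ be the coarse space and $H=\mathscr O(1)$ a very ample multiple of the polarization. Sheaves are coherent and twisted, apart from evidently untwisted ones such as $\mathscr O$ and $\mathscr End\,F$. We write $\hom$ and $\operatorname{ext}^i$ for dimensions. For a torsion free sheaf $F$, the *hull* $E=F^{\vee\vee}$ is locally free, and the *singular points* of $F$ form the support of $E/F$. "General" refers to a dense open subset.

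Formally at a point, $X$ is $[\operatorname{Spec}R/G]$ with $R=k[[x,y]]$ and $G\subset\mathrm{GL}_2$ of invertible order. Twisted sheaves there are $R$-modules with a projective action of $G$ having a fixed cocycle. Representations of $G$ will have this cocycle.

A point is *soft* if $G=1$. It is *ordinary* if $G=\boldsymbol\mu_e\neq1$ acts on $y$ alone; the irreducible representations are then $e$ *characters*. The finitely many remaining points are *special*.

Since $\sigma_*$ is exact, equivariant maps between fibers of vector bundles lift locally on $\overline X$. After twisting by a large $\mathscr O(m)$ they lift globally.

Fix $v$ of rank $r\ge2$ and determinant $L$. Let $\mathscr T_n$ be the stack of torsion free sheaves of class $v_n$ in the fiber over $L$ of the determinant map to the Picard scheme. It is open and closed in the stack of torsion free sheaves in that fiber. Let $\mathscr T_n^b\subset\mathscr T_n$ be the locus where $\mu_{\max}\le b$, and put $\mathscr M_n=\mathscr M(v_n)$. The stacks of [Li2] also remember an isomorphism $\det F\cong L$, and are $\mathbf G_m$-torsors over ours. Put
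$$d_n=\chi(\mathscr O_X)-1-\chi(v_n,v_n)=d_0+2rn .$$
The discriminant $\Delta(F)=c_2(\mathbf R\mathscr Hom(F,F))$ satisfies $\Delta(v_n)=\Delta(v)+2rn$.

## 3. Preliminaries on orbisurfaces and twisted sheaves

### 3.1. Uniformization and boundedness

The stack $X$ is a quotient stack [EHKV], so it has a finite flat cover by a smooth projective surface [KV]. Passing to a general complete intersection in a Brauer–Severi scheme over this cover, we obtain a finite flat $f_0:Y_0\to X$, with $Y_0$ a smooth connected projective surface on which $\mathscr X$ is trivial.

Let $\mathscr G$ be the pushforward of an invertible twisted sheaf on $Y_0$. Its fibers are multiples of the regular representation. Hence $\sigma_*\mathscr Hom(\mathscr G,-)$ identifies twisted sheaves with modules over a coherent algebra on $\overline X$, and changes slopes by a constant. The usual foundations are therefore available (see [HL, La1, N1, Li2], and [N2] for Serre duality):

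- Torsion free sheaves have two-term locally free resolutions, and Quot schemes are projective.
- Stability and the condition $\mu_{\max}\le b$ are open, and $\mathscr T_n^b$ is of finite type.
- A family of semistable sheaves over a punctured smooth curve extends across the puncture (Langton's theorem [Lt]).

Call a collection of torsion free sheaves *moderate* if the ranks and Harder–Narasimhan slopes are bounded. Tensoring vector bundles from a moderate collection with torsion free sheaves from a bounded family preserves this property. Indeed, each sheaf in the bounded family embeds in a sum of copies of a fixed $\mathscr O(m)$.

**Lemma 3.1.1.** *For $F,F'$ in a moderate collection, $\hom(F,F')$ and $\operatorname{ext}^2(F,F')$ are bounded.*

*Proof.* A subsheaf of $f_0^*F$ pushes forward into $F\otimes f_{0*}\mathscr O\subset F(m)^{\oplus\deg f_0}$, so the pullbacks to $Y_0$ are moderate. On a smooth projective surface, $\hom$ between semistable sheaves is bounded in terms of their ranks and slopes [La2, Cor. 4.2]. Apply this to the Harder–Narasimhan factors, and use Serre duality for $\operatorname{ext}^2$. ∎

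In particular $\operatorname{ext}^1(F,F)=2rn+O(1)$ on $\mathscr T_n^b$, for fixed $b$.

### 3.2. Deformation theory

Call $F$ *$m$-simple* if every map $F\to F(m)$ is multiplication by a section of $\mathscr O(m)$. This condition is open, and it holds for $F$ if it holds for the hull. Fix $m_0>0$ such that $\omega_X$ embeds in $\mathscr O(m_0)$ and $H^1(\mathscr O(m))=0$ for $m\ge m_0$.

Let $\mathbf K_F$ be the fiber of the trace $\mathbf R\mathscr Hom(F,F)\to\mathscr O$. For a vector bundle $E$ it is the sheaf $\mathscr End_0E$ of traceless endomorphisms. By Serre duality, $H^2(\mathbf K_F(-j))$ is dual to $H^0((\mathscr End\,F/\mathscr O)\otimes\omega_X(j))$. Hence, for $j\ge0$,
$$H^2(\mathbf K_F(-j))=0\quad\text{if $F$ is $(m_0+j)$-simple.}\tag{3.1}$$

The trace is the tangent map of the determinant, and it carries the obstruction class of $F$ to that of $\det F$ [HL, Thm. 4.5.3]. The proof is a Čech computation on a locally free resolution, which works on $\mathscr X$ and does not divide by $r$. Thus the tangent space to $\mathscr T_n$ at $F$ is $\mathbf T_F=\ker(\operatorname{Ext}^1(F,F)\to H^1(\mathscr O))$, a quotient of $H^1(\mathbf K_F)$.

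**Lemma 3.2.1.** *Every component of $\mathscr T_n$ has dimension at least $d_n$, and $\mathscr T_n$ is a local complete intersection wherever it has dimension $d_n$. At an $m_0$-simple sheaf it is smooth of dimension $d_n$.*

*Proof.* Write the miniversal deformation ring of $F$ as $P/I$, with $P$ a power series ring in $\operatorname{ext}^1(F,F)$ variables. The obstruction class gives a surjection $\operatorname{Ext}^2(F,F)^*\to I/\mathfrak mI$.

Fixing the determinant imposes $h^1(\mathscr O)$ further equations. Let $P'$ be the quotient of $P$ by them, and put $I'=IP'$. Over $P'/I'$ the determinant is constant, so the obstruction to lifting to $P'/\mathfrak mI'$ has trace zero. The trace $\operatorname{Ext}^2(F,F)\to H^2(\mathscr O)$ is dual to the inclusion of scalars, hence surjective. So $I'$ has at most $\operatorname{ext}^2(F,F)-h^2(\mathscr O)$ generators. This gives the first two statements.

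If $H^2(\mathbf K_F)=0$, the resulting lower bound for $\dim P'/I'$ equals $\dim\mathbf T_F$, which gives the last. ∎

We will often use the following fact. Under a map from an irreducible stack to a smooth stack, each component of the preimage of an irreducible closed substack has codimension at most that of the substack. For example, in a family of torsion free sheaves of rank $r$, being singular at a given soft point is a condition of codimension at most $r+1$, if it occurs at all.

### 3.3. Stacky curves

Let $D_i$ be the stacky curves, with generic stabilizers of order $e_i$ and normalizations $\widetilde D_i$. The generic stabilizer extends over $\widetilde D_i$, and its characters form an étale cover of $\widetilde D_i$ of degree $e_i$. Let $\Gamma_\beta$ run through the connected components of all these covers, with maps $\nu_\beta:\Gamma_\beta\to X$.

An *eigensheaf* on $\Gamma_\beta$ is a twisted sheaf on which the generic stabilizer acts by the tautological character. For torsion free $F$, let $F_\beta$ be the eigensheaf summand of $\nu_\beta^*F=\mathbf L\nu_\beta^*F$. The restriction $F|_{\widetilde D_i}$ is the direct sum of the pushforwards of the $F_\beta$ lying over it.

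Fix a non-zero locally free eigensheaf $W_\beta$ on each $\Gamma_\beta$. Then
$$\chi(F_\beta,W_\beta)=\chi(F,\nu_{\beta*}W_\beta)\tag{3.2}$$
is the same for all $n$ and all $F\in\mathscr T_n$. For locally free eigensheaves $M,M'$ of bounded rank, the generic stabilizer acts trivially on $\mathscr Hom(M,M')$. Riemann–Roch on the coarse curve therefore gives
$$\chi(M,M')=e_i\operatorname{rk}M\operatorname{rk}M'\,(\mu(M')-\mu(M))+O(1).\tag{3.3}$$

### 3.4. Jets of presentations

At any point $q$, a torsion free sheaf has a presentation
$$0\to A\otimes R\xrightarrow{\ u\ }B\otimes R\to F_q\to0$$
with $A,B$ representations. We call $(A,B)$ its *shape*. The virtual representation $B-A$ is determined by the Euler pairings of $F$ with the simple sheaves at $q$. The presentation is minimal when $u(0)=0$, and we let $h_q(F)=\dim\operatorname{Hom}_G(A,B)$ for the minimal one. The module $\operatorname{coker}u^\vee=\mathscr Ext^1(F,\mathscr O)_q$ is dual to $(E/F)_q$. The $l$-*jet* of $u$ lies in the affine space $J_l(A,B)=\operatorname{Hom}_G(A,B\otimes R/\mathfrak m^l)$.

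**Lemma 3.4.1.** *Let $Z\subset\mathscr T_n$ be an integral locally closed substack whose members have presentations of shapes $(A_i,B_i)$ at distinct points $q_i$. Let $\Sigma\subset J=\prod J_l(A_i,B_i)$ be a closed set containing the jets of all these presentations. For general $F\in Z$, with hull $E$,*
$$\dim Z+\operatorname{codim}\Sigma\le\dim\mathbf T_F-\hom(F,F)+h^2(\mathscr End_0E).$$
*The right side is at most $2rn+O(1)$ on $\mathscr T^b_n$, and equals $d_n$ if $E$ is $m_0$-simple.*

*Proof.* Presentations extend locally over a smooth chart of $Z$, giving a map from the chart to $J$. We may assume that $\Sigma$ is the closure of the image of this map, saturated under changes of basis. We may then assume that the jet of $F$ is a smooth point of $\Sigma$.

The invariant part of $\mathscr Ext^1(F,F)_q$ is the space of equivariant maps $A\otimes R\to B\otimes R$ modulo infinitesimal changes of basis. So $H^0(\mathscr Ext^1(F,F))$ surjects onto the normal space of $\Sigma$.

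The sheaf $\mathscr H^1(\mathbf K_F)$ has finite length and surjects onto $\mathscr Ext^1(F,F)$. Also $H^2(\mathscr H^0\mathbf K_F)=H^2(\mathscr End_0E)$. By the local-to-global spectral sequence, the map from $\mathbf T_F$ to the normal space has rank at least $\operatorname{codim}\Sigma-h^2(\mathscr End_0E)$. It kills the tangent space to $Z$, which has dimension $\dim Z+\hom(F,F)$.

The last assertion follows from Lemmas 3.1.1 and 3.2.1 and (3.1). ∎

At a soft singular point, $h_q\ge r+1\geq 3$. At an ordinary singular point, $h_q=\sum a_j(a_j+r_j)$. Here $a_j$ is the multiplicity of the character $j$ in $A$, and $r_j\ge0$ is its multiplicity in $E$.

Call an ordinary singular point *forced* if $h_q=1$. Then $A$ is a single character not occurring in $E$. It defines a point of some $\Gamma_\beta$, and we call $\beta$ the *type* of the forced point. In this case $F_\beta$ is torsion, so
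$$-\chi(F_\beta,W_\beta)=\operatorname{ext}^1(F_\beta,W_\beta)\tag{3.4}$$
is a sum of non-negative local contributions. Each forced point of type $\beta$ contributes a positive amount. By (3.2), the number of forced points of $F\in\mathscr T_n$ is bounded independently of $n$.

## 4. Stability and dimension estimates

A *large sequence* consists of integral locally closed substacks $Z_n\subset\mathscr T_n^b$ with $\dim Z_n\ge2rn-O(1)$. Here $b$ is fixed and $n$ runs through an infinite set of positive integers. "Bounded" means independently of $n$, and in proving a bound we may pass to subsequences.

Substacks of bounded codimension in a large sequence form a large sequence. At a general $F\in Z_n$, the tangent space to $Z_n$ has bounded codimension in $\operatorname{Ext}^1(F,F)$.

### 4.1. Singularities

**Proposition 4.1.1.** *In a large sequence, the length of $E/F$ is bounded for general $F\in Z_n$. After passing to a subsequence, the hulls of the general members form a large sequence for some class of rank $r$.*

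*Proof.* Put $\delta(q)=2,1,0$ for soft, ordinary and special points respectively. Fixing the positions of the singular points $q_i$ of a general member costs at most $\sum\delta(q_i)$ dimensions. Lemma 3.4.1, with $l=1$ and $\Sigma=\{0\}$, then bounds $\sum(h_{q_i}-\delta(q_i))$ above. Every term is non-negative, and is positive unless $q_i$ is forced or special. So the number of singular points is bounded, and so is each $h_{q_i}$. As $B-A$ takes finitely many values, only finitely many local models $(G,A,B)$ occur.

Fix one such model. Let $\Sigma_l\subset J_l(A,B)$ be the closed set where $\operatorname{coker}(u^\vee\bmod\mathfrak m^l)$ has dimension at least $l$. By Nakayama's lemma, the jet of $u$ lies in $\Sigma_l$ exactly when $\dim\operatorname{coker}u^\vee\ge l$. We claim that $\operatorname{codim}\Sigma_l\to\infty$; this is a case of Tougeron's principle that finite determinacy holds in general [T].

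Equivariant polynomial maps of order at least $l$ and of bounded large degree take every value allowed by the stabilizer at each non-zero point of $\mathbf A^2$. Add a general such map to a given jet. The sum is injective at the general point of each reflection line, since $A$ embeds in $B$ as a representation of the stabilizer of that point. Off these lines and the origin, non-injectivity has codimension $r+1\ge3$. Thus every jet extends to a $u$ with $\operatorname{coker}u^\vee$ of finite length.

It follows that for $l'\gg l$, the set $\Sigma_{l'}$ contains no component of the preimage of $\Sigma_l$. This proves the claim. Fixing the position of one singular point and applying Lemma 3.4.1 now bounds the length of $E/F$ at that point.

Simple sheaves have only finitely many classes in $\overline K$, so along a subsequence $[E/F]$ is constant. On a dense open substack of $Z_n$ the hulls form a flat family. The fibers of $F\mapsto E$ lie in Quot schemes of quotients of bounded length, which have bounded dimension. ∎

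### 4.2. Restriction to the stacky locus

**Proposition 4.2.1.** *Let $(Z_n)$ be a large sequence of vector bundles, and let $N$ be a fixed untwisted sheaf supported on the stacky locus. Then $h^j(\mathscr End\,E\otimes N)$ is bounded for all $j$ and general $E\in Z_n$.*

*Proof.* The map $H^1(\mathscr End\,E)\to H^1(\widetilde D_i,\mathscr End\,E|_{\widetilde D_i})$ has cokernel of dimension at most $h^2(\mathscr End\,E(-D_i))$, which is bounded. Its target contains $\operatorname{Ext}^1(E_\beta,E_\beta)$ as a summand.

Let $M\subset E_\beta$ be a step of the Harder–Narasimhan filtration. The map $\operatorname{Ext}^1(E_\beta,E_\beta)\to\operatorname{Ext}^1(M,E_\beta/M)$ is surjective, because $\Gamma_\beta$ is a curve. The filtration varies flatly over a dense open substack of $Z_n$, so the tangent space to $Z_n$ dies in $\operatorname{Ext}^1(M,E_\beta/M)$. Hence this group has bounded dimension. By (3.3), $\mu(M)-\mu(E_\beta/M)$ is bounded. By (3.2) and (3.3), so is $\mu(E_\beta)$.

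Thus the bundles $E|_{\widetilde D_i}$ lie in a bounded family. The result follows by dévissage of $N$ to sheaves of finite length and pushforwards of vector bundles on the $\widetilde D_i$. ∎

### 4.3. Pullback to alterations

An *alteration* will mean a surjection $f:Y\to X$, factoring through $Y_0$, from a smooth connected projective surface. A collection of alterations is *bounded* if its members are fibers of a smooth projective family over a base of finite type.

**Proposition 4.3.1.** *Let $(Z_n)$ be a large sequence of vector bundles, and let $f=f_n:Y_n\to X$ be a bounded collection of alterations. It is impossible that, for every $n$, the geometric generic member $E$ of $Z_n$ admits an exact sequence*
$$0\to E_1\to f^*E\to E_2\to0$$
*of non-zero torsion free sheaves with $\mu(f_*E_2)$ bounded above.*

*Proof.* Suppose it does. The sheaves $f_*f^*E=E\otimes f_*\mathscr O$ are moderate, and hence so are the $f_*E_i$. Choose $m$ and $d$, independent of $n$, such that $\omega_Y$ embeds in $\mathscr O_Y(m)$ and $\sigma_*f_*\mathscr O_Y(m)$ is generated by $d$ sections $s_1,\dots,s_d$. Pushing forward and using Serre duality and Lemma 3.1.1, we see that $\hom$ and $\operatorname{ext}^2$ are bounded among $E_1,E_2,f^*E$ and their twists by $\mathscr O(m)$.

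Let $S$ be a smooth irreducible chart of $Z_n$. Let $S'$ be a subvariety of the relative Quot scheme which is generically finite and dominant over $S$ and generically parametrizes such sequences. We work at a general point of $S'$. The kernel of the tangent map of $S'\to S$ lies in $\operatorname{Hom}(E_1,E_2)$. So its image has bounded codimension, even if $S'\to S$ is inseparable. The image is killed by
$$\theta:H^1(X,\mathscr End\,E)\to\operatorname{Ext}^1_Y(E_1,E_2).$$
Hence $\theta$ has bounded rank. So does the composite
$$H^1(X,\mathscr End\,E)^{\oplus d}\xrightarrow{(s_i)}H^1(Y,f^*\mathscr End\,E(m))\to\operatorname{Ext}^1_Y(E_1,E_2(m)),$$
which is $(a_i)\mapsto\sum s_i\theta(a_i)$.

Both arrows have bounded cokernel. For the second, a bound is $\operatorname{ext}^2(E_2,f^*E(m))+\operatorname{ext}^2(E_1,E_1(m))$. For the first, let $N_{-1}$ and $N_0$ be the kernel and cokernel of $\mathscr O_X^{\oplus d}\to f_*\mathscr O_Y(m)$, and put $N_1=R^1f_*\mathscr O_Y(m)$. These lie in bounded families. The cokernel in question has dimension at most
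$$h^2(\mathscr End\,E\otimes N_{-1})+h^1(\mathscr End\,E\otimes N_0)+h^0(\mathscr End\,E\otimes N_1).$$
The first term is bounded by Lemma 3.1.1, and the third because $N_1$ has bounded length. The sheaves $N_0$ are quotients of one fixed sheaf supported on the stacky locus. Since $H^1$ is right exact on that locus, Proposition 4.2.1 bounds the second term.

Thus $\operatorname{ext}^1(E_1,E_2(m))$ is bounded, and $\chi(E_1,E_2(m))$ is bounded below. Write $r_i,\Delta_i$ for the rank and discriminant of $E_i$, and put
$$\xi=c_1(E_2)/r_2-c_1(E_1)/r_1,\qquad\zeta=\xi+mf^*H-K_Y/2 .$$
Riemann–Roch on $Y$ gives
$$\frac{\chi(E_1,E_2(m))}{r_1r_2}=\chi(\mathscr O_Y)-\frac{K_Y^2}8+\frac{\zeta^2}2-\frac{\Delta_1}{2r_1^2}-\frac{\Delta_2}{2r_2^2}.$$
Each $\Delta_i=r_i^2\chi(\mathscr O_Y)-\chi(E_i,E_i)$ is bounded below. The number $\xi\cdot f^*H=\deg f\cdot(\mu(f_*E_2)-\mu(f_*E_1))$ is bounded, so $\zeta^2$ is bounded above by the Hodge index theorem. Therefore $\Delta_1$, $\Delta_2$ and $\zeta^2$ are all bounded. The intersection form is negative definite on $(f^*H)^\perp$, so $\xi^2$ is bounded too. Hence
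$$\frac{\deg f\cdot\Delta(E)}r=\frac{\Delta_1}{r_1}+\frac{\Delta_2}{r_2}-\frac{r_1r_2}r\,\xi^2$$
is bounded. This contradicts $\Delta(E)=\Delta(v)+2rn$. ∎

**Theorem 4.3.2.** *Fix $b$, $c$ and $m\geq0$. For $n\gg0$, if $Z\subset\mathscr T_n^b$ is integral and locally closed with $\dim Z\ge2rn-c$, then the hull of a general member of $Z$ is stable and $m$-simple.*

*Proof.* Otherwise Proposition 4.1.1 gives a large sequence of vector bundles whose generic members are all non-stable, or all not $m$-simple. In the first case, pulling back a destabilizing sequence to $Y_0$ contradicts Proposition 4.3.1.

In the second case, the geometric generic member has a non-scalar $\varphi:E\to E(m)$. Its characteristic polynomial lies in the fixed affine space $\mathbf A=\bigoplus_{i=1}^rH^0(\mathscr O(im))$. After spreading out and cutting $Z_n$ down by at most $\dim\mathbf A$ dimensions, we may assume that this polynomial is constant on $Z_n$.

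There is a bounded collection of alterations such that each polynomial in $\mathbf A$ has a root $\lambda\in H^0(Y,\mathscr O(m))$ on one of them. To see this, take the geometric generic point of an irreducible closed subset of $\mathbf A$, and adjoin a root to the function field of $Y_0$. Resolve the singularities of the resulting normal surface, spread out, and apply Noetherian induction.

Now $E_1=\ker(f^*\varphi-\lambda)$ is neither $0$ nor $f^*E$, and $E_2=f^*E/E_1$ embeds in $f^*E(m)$. This again contradicts Proposition 4.3.1. ∎

## 5. Asymptotic properties of moduli

Let $\mathscr M_n^\circ\subset\mathscr M_n$ be the smooth open substack of stable $m_0$-simple sheaves. A subsheaf $F'\subset F$ is *soft* if $F/F'$ has finite length and is supported at soft points where $F$ is locally free.

### 5.1. Non-emptiness and normality

**Proposition 5.1.1.** *For $n\gg0$, the stack $\mathscr M_n$ is a normal local complete intersection of pure dimension $d_n$. The codimension of the complement of $\mathscr M_n^\circ$ tends to infinity. If some $\mathscr T_n$ is non-empty, then $\mathscr M_n\neq\emptyset$ for all $n\gg0$.*

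*Proof.* By Lemma 3.2.1 and Theorem 4.3.2, for fixed $b$ and $n\gg0$ every component of $\mathscr T_n^b$ meets $\mathscr M_n^\circ$. So it has dimension $d_n$, and $\mathscr T_n^b$ is a local complete intersection. Theorem 4.3.2 also gives the statement on codimension, and normality follows from Serre's criterion. If $F$ lies in some $\mathscr T_n$ and $b=\mu_{\max}(F)$, then the soft subsheaves of $F$ give points of $\mathscr T_{n'}^b$ for every $n'\ge n$. ∎

The following construction will be used twice. Let $V$ be a vector bundle and $u:V(-m)\to V$ a general map, with $m\gg0$. It is invertible at the special points and at the general point of each $D_i$. Corank at least 2 is a condition of codimension 4 at a soft point, and of codimension at least 2 at an ordinary point, so it does not occur.

Thus $P=\operatorname{coker}u$ has one-dimensional fibers along a curve which meets the stacky locus in finitely many ordinary points. The characters of $P$ at these points occur in $V$. For $t>0$, a general section of $\mathscr O(t)$ embeds $P$ in $P(t)$, with cokernel of finite length supported at soft points.

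Suppose that $F^+$ has rank $r\ge2$, is locally free along $\operatorname{Supp}P$, and contains the characters of $P$ at the ordinary points of $\operatorname{Supp}P$. Then
$$\text{a general map }F^+\to P(t)\text{ is surjective for }t\gg0.\tag{5.1}$$
Indeed, vanishing at a soft point has codimension $r\ge2$, and vanishing at each of the finitely many ordinary points is a proper condition.

*Proof of part (2) of the Theorem.* Write $v=[V']-[V]$ with $V',V$ vector bundles. For a general map $V(-m)\to V'$, non-injectivity on a fiber has codimension $r+1\ge3$ at soft points. It has codimension at least 2 at ordinary points, by the hypothesis on multiplicities. So the cokernel $F^+$ is torsion free, is locally free away from the special points, and has class $v+[P]$. The kernel of a surjection (5.1) is torsion free of class $v_n$ for some $n$. ∎

### 5.2. The soft boundary

**Theorem 5.2.1.** *For $n\gg0$, every irreducible component of $\mathscr M_n$ contains a sheaf with a soft singular point.*

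*Proof.* Suppose that for infinitely many $n$ there is a component $Z_n$ containing no such sheaf. Let $\overline C\in|mH|$ be general, of genus $g$. Its preimage $C$ is a smooth orbicurve. The stacky points $q_1,\dots,q_s$ of $C$ are ordinary, and we may take $x$ to be the local equation of $C$ at each. Since $s=O(m)$ and $g=m^2H^2/2+O(m)$, we can fix $m$ so that $g\ge2$ and
$$C^2-s+1-g>1.\tag{5.2}$$
By Theorem 4.3.2, the general members of any large sequence have stable $(m_0+m)$-simple hulls for $n\gg0$.

*Step 1: the torsion of $F|_C$.* Let $\mathrm S(F)$ be the set of pairs $(i,j)$ such that the character $j$ occurs in the torsion of $F|_C$ at $q_i$. We claim that if $F\in Z_n$ is $(m_0+m)$-simple, then at each $q_i$ some character is missing from $\mathrm S(F)$.

The stack $\mathscr M_n$ is smooth at $F$. By (3.1), restriction to the stack of sheaves on $C$ with determinant $L|_C$ is surjective on tangent spaces at $F$. So it is smooth there, and in particular open.

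The sheaf $F|_C$ is the direct sum of a vector bundle and its torsion. The torsion at $q_i$ is a $\mathbf Z/e$-graded vector space with a nilpotent operator $y$ of degree one. If all graded pieces are non-zero, then $y$ deforms to an operator which is not nilpotent. This deforms $F|_C$ to a sheaf with torsion at a soft point. After a finite base change, we keep the determinant constant by twisting the vector bundle summand by line bundles of degree zero. By openness, $Z_n$ would then contain a sheaf with a soft singular point. This proves the claim.

Among all large sequences of closed substacks $Z_n'\subset Z_n$ on which the generic value $\mathrm S$ of $\mathrm S(F)$ is independent of $n$, choose one with $\mathrm S$ maximal. By Tsen's theorem, $C$ carries an invertible twisted sheaf $M$. Twisting $M$ at the $q_i$, we arrange that its character at each $q_i$ is missing from $\mathrm S$. Since $H^2$ vanishes on $C$, we can extend $M$ compatibly to all thickenings $C_l=lC$.

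Let $\Phi=\sigma_*(-\otimes M^{-1})$, an exact functor on sheaves on $C_l$. For general $F\in Z_n'$, the sheaf $\Phi(F|_C)$ is locally free. For $n\gg0$ this holds for *every* $F\in Z_n'$. Otherwise it would fail at some $q_i$ in codimension at most $r+1$, giving a large sequence with a larger $\mathrm S$.

For $F\in Z'_n$, the torsion of $F|_C$ is the part of $E/F$ killed by the equation of $C$. So the character of $M$ does not occur in $E/F$ at $q_i$, and
$$\Phi(F|_{C_l})=\Phi(E|_{C_l})\quad\text{for all }l.\tag{5.3}$$
Put $D=\sum e_iD_i$. Decomposing into characters shows that every vector bundle $W$ on $C_l$ satisfies
$$\sigma^*\Phi(W)\otimes M\ \subset\ W\ \subset\ \sigma^*\Phi(W)\otimes M(D).\tag{5.4}$$

*Step 2: for $n\gg0$, every $\Phi(F|_C)$ with $F\in Z_n'$ is stable.* Let $d$ be the degree of these bundles. Consider the smooth stack of bundles of rank $r$ and degree $d$ on $\overline C$. The non-stable locus is the union, over $0<r'<r$, of the closed loci of bundles having a subsheaf of rank $r'$ and degree $\lceil r'd/r\rceil$. Each of these is irreducible, being dominated by an open substack of an irreducible stack of extensions. So if the assertion fails, it fails on a large sequence. We may therefore choose $F\in Z'_n\cap\mathscr M_n^\circ$ with $\Phi(F|_C)$ not stable.

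By (5.3), there is an exact sequence of non-zero vector bundles
$$0\to Q'\to E|_C\to Q''\to0,$$
of ranks $r'$ and $r''$ at the ends, with $\mu(\Phi Q')\ge\mu(\Phi Q'')$. The sheaf $E^-=\ker(E\to Q'')$ fits into
$$0\to Q''(-C)\to E^-|_C\to Q'\to0 .$$
Let $I$ be a component of the Quot scheme of $E^-|_C$ through $Q'$. By (5.4), $\sigma_*\mathscr Hom(Q'',Q')$ contains $\mathscr Hom(\Phi Q'',\Phi Q')(-\sum\sigma(q_i))$. With (5.2), this gives
$$\dim I\ge\chi(Q''(-C),Q')\ge r'r''(C^2-s+1-g)>r'r''.$$

Fix a soft point $z\in C$. We claim that some quotient in $I$ has torsion at $z$. If not, all are locally free on a common neighborhood of $z$, and $I$ maps to the Grassmannian of the fiber $E^-(z)$, which has dimension $r'r''$. This map contracts a complete connected curve through $Q'$. By the rigidity lemma, the kernels along that curve agree with $Q''(-C)$ near $z$. They are then contained in the saturated subsheaf $Q''(-C)$, and equal to it because they have the same numerical class. This is absurd.

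For $t\in I$ with quotient $Q_t$, put $E_t=\ker(E^-\to Q_t)(C)$. This is a family of torsion free subsheaves of $E(C)$ with determinant $L$. It contains $E$ and a sheaf singular at $z$.

The sheaf $T=E/F$ is supported at stacky points. Over the open set where $E_t$ is locally free along $\operatorname{Supp}T$, the surjections $E_t\to T$ form an irreducible variety. The closure of its image in the relative Quot scheme surjects onto $I$. Taking kernels, we get an irreducible family in $\mathscr T_n^b$ containing $F$ and a sheaf singular at $z$. Here $b=\mu(v)+C\cdot H$ is independent of $n$.

Since $F$ is a smooth point, this family lies in the closure of $Z_n$ in $\mathscr T_n^b$. The sheaves in that closure which are singular at $z$ form a locus of codimension at most $r+1$. By Theorem 4.3.2 its general member is stable, and so lies in $Z_n$. This is a contradiction.

*Step 3: the contradiction.* By Step 2, $Z_n'$ maps to the moduli space of stable bundles on $\overline C$, whose dimension is independent of $n$. Components of general fibers give a large sequence of closed substacks $Z_n''$ on which $\Phi(F|_C)$ is a constant stable bundle $N$.

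Join two general members $F_0,F_1$ of $Z_n''$ by an irreducible curve. By Langton's theorem, and because $Z_n''$ is closed, we get a family $\mathscr F$ in $Z_n''$ over a smooth projective connected curve $S$, containing $F_0$ and $F_1$. The sheaves $N_l=\Phi(\mathscr F|_{C_l\times S})$ are vector bundles on $\overline C_l\times S$. After twisting by a line bundle on $S$, we have $N_1=p^*N$, where $p$ denotes projection along $S$.

We claim that each $N_l$ is a pullback under $p$. Assume this for $N_l$, and consider
$$0\to p^*N(-lC)\to N_{l+1}\to N_l\to0 .$$
The connecting map $p_*N_l\to N(-lC)\otimes H^1(S,\mathscr O)$ factors through $N$, and vanishes because $N$ is stable. So local bases of $N$ lift to sections of $p_*N_{l+1}$, and these trivialize $N_{l+1}$. This proves the claim.

Let $E_0,E_1$ be the hulls of $F_0,F_1$. By (5.3), $\Phi(E_0|_{C_l})\cong\Phi(E_1|_{C_l})$ for all $l$. By (5.4), there are maps
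$$E_1\to E_0(D)\to E_1(2D)$$
on $C_l$ whose composite is the natural inclusion. For $l\gg0$, Serre duality and Serre vanishing show that these maps extend uniquely to $X$, with the same composite.

Thus, with $E_0$ fixed, the general hull $E_1$ is a point of a Quot scheme of $E_0(D)$. The tangent space at this point is
$$\operatorname{Hom}(E_1,E_0(D)/E_1)\subset H^0(\mathscr End\,E_1\otimes\mathscr O_{2D}(2D)),$$
which is bounded by Propositions 4.1.1 and 4.2.1. So the general hulls depend on a bounded number of parameters. But they form a large sequence, by Proposition 4.1.1. This is the desired contradiction. ∎

### 5.3. Comparison of sheaves

**Lemma 5.3.1.** *Let $v,v'$ have rank $r$ and the same Euler pairings with all sheaves supported on the stacky locus. For $n\gg0$, let $Z$ and $Z'$ be components of $\mathscr M(v_n)$ and $\mathscr M(v_n')$. There are $F\in Z$ and $F'\in Z'$, with stable $m_0$-simple hulls $E$ and $E'$, such that $E/F\cong E'/F'$ and this sheaf is supported at stacky points.*

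*Proof.* General members have stable $m_0$-simple hulls, so Lemma 3.4.1 applies with right side equal to the dimension of the component. Fixing the position of a singular point $q$ of a general member gives $h_q\le\delta(q)$. Thus all non-special singular points of a general member are forced.

At a forced point, the minimal presentation is a column $(g_0,\dots,g_r)$ with $g_0\in k[[x,y^e]]$ and $g_i\in y^{a_i}k[[x,y^e]]$, where $0<a_i<e$. The number $a=\min a_i$ depends only on the type and on the multiplicities $r_j$. The entries generate the ideal $(x,y^a)$ unless the coefficient of $x$ in $g_0$ vanishes, or all coefficients of $y^a$ do. Together with $g_0(0)=0$, either condition has codimension at least 2 in the space of jets. So neither occurs for a general member. The sheaf $E/F$ at a forced point is therefore determined by the corresponding point of $\Gamma_\beta$.

At the special points, choose shapes large enough for all members of $Z$ and $Z'$. Choose $l$ larger than the length of $E/F$ for general members of both. By Lemma 3.4.1, the $l$-jets of general members of either component form a dense constructible subset of the product of the jet spaces. So we can choose general $F$ and $F'$ with equal jets. The modules $\operatorname{coker}u^\vee$ then agree, and so $E/F\cong E'/F'$ at the special points.

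Suppose $E_\beta=0$. Then $F_\beta$ is a summand of $\mathbf L_1\nu_\beta^*(E/F)$ determined by $E/F$, so the special points contribute equally to (3.4) for $F$ and $F'$. Each forced point of type $\beta$ contributes $\operatorname{rk}W_\beta$, and the other forced points contribute nothing. By (3.2), $F$ and $F'$ have equally many forced points of each type.

Étale locally at an ordinary point, the stack, the gerbe and $E'$ are products along the stacky curve. We may therefore move the forced points of $F'$ along the $\Gamma_\beta$, keeping the hull $E'$ fixed and staying in the smooth locus. Configurations of points of given types with distinct ordinary images form an irreducible variety. So we can move the forced points of $F'$ to those of $F$. ∎

**Proposition 5.3.2** (Cancellation). *Let $E,E'$ be vector bundles of rank $r\ge2$ with the same class in $\overline K$. There is a connected family of torsion free sheaves, of finite type and with constant determinant, which are locally free at all stacky points and include soft subsheaves of both $E$ and $E'$.*

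*Proof.* We allow an algebraic stack as the base of a family. Consider the monoid of vector bundles modulo connected families with constant determinant. Extensions deform to direct sums, so the Grothendieck group maps to the group completion of this monoid. A flat family over a smooth affine curve has a finite resolution by families of vector bundles, all but the last constant. Hence the map factors through $\overline K$.

It follows that there are a vector bundle $V$ and a connected family $(V_t)$ of vector bundles, of finite type and with constant determinant, containing $E\oplus V$ and $E'\oplus V$. In particular $E$ and $E'$ have isomorphic fibers.

We first arrange that every character of $V$ at an ordinary point occurs in $E$. For a vector bundle $W$, let $\Psi(W)\subset W$ be the hull of the image of $E\otimes\sigma^*\sigma_*\mathscr Hom(E,W)$. This construction is additive and local on $\overline X$, and it fixes $E$ and $E'$. At ordinary points $\Psi(W)$ has only characters occurring in $E$. The family $(V_t)$ is locally constant on $\overline X$ times the base, so the $\Psi(V_t)$ again form a family. Its determinant differs from that of $V_t$ by a fixed sum of stacky curves. We may thus replace $V$ and $V_t$ by $\Psi(V)$ and $\Psi(V_t)$.

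Choose $m\gg0$, and take $u:V(-m)\to V$ with cokernel $P$ as in Section 5.1. For each $t$, a general map $a:V(-m)\to V_t$ is injective on all fibers. Indeed, failure has codimension $r+1$ at soft points. It has codimension at least 2 at ordinary points, by the preceding paragraph, and is a proper condition at special points. The cokernel $F^+$ of such an $a$ is a vector bundle with the same fibers as $E$.

Fix $l\gg0$. By (5.1), each $F^+$ admits a surjection $b:F^+\to P(l)$, and the kernel is a vector bundle. The space of triples $(t,a,b)$ is built from a connected base by twice taking an open subset of a vector bundle which meets every fiber. It is therefore connected. We finish by joining this family of kernels to a soft subsheaf of $E$; the argument for $E'$ is the same.

For $V_t=E\oplus V$, take $a=(a_1,u)$ with $a_1$ general. As in (5.1), $a_1$ is non-zero on the kernel of $u$ at every point of $\operatorname{Supp}P$, so $a$ is injective on fibers. We get an exact sequence
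$$0\to E\to F^+\xrightarrow{\ b_0\ }P\to0 .$$
Embed $P$ in $P(l)$ with cokernel $T_0$ supported at soft points, and denote reduction to $T_0$ by a bar. The map $E\to F^+$ has rank $r-1\geq1$ on the fibers over $\operatorname{Supp}P$. So a general $b_1:F^+\to P(l)$ induces a surjection $E\to T_0$. For $c\in\mathbf A^1$, put
$$P_c=\{(p,\tau)\in P(l)\oplus T_0:\ \bar p=c\tau\}.$$
This is a flat family with $P_0=P\oplus T_0$ and $P_c\cong P(l)$ for $c\ne0$. The map $(b_0+cb_1,\bar b_1):F^+\to P_c$ is surjective at $c=0$, hence for $c$ near $0$. For $c\neq0$ its kernel belongs to our family. For $c=0$ the kernel is the soft subsheaf $\ker(E\to T_0)$. ∎

### 5.4. Irreducibility

*Proof of part (1) of the Theorem.* By Proposition 5.1.1, only irreducibility remains. For large $n$, the finite set $\Xi_n$ of irreducible components of $\mathscr M_n$ is the set of connected components of $\mathscr M_n^\circ$.

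The soft subsheaves of colength $\ell$ of a given sheaf form an irreducible family [EL]. For a family of sheaves they form a flat space over the base, since it is étale locally a product. If $F\in\mathscr M_n^\circ$, these subsheaves lie in $\mathscr M_{n+\ell}^\circ$. We obtain maps $\phi_\ell:\Xi_n\to\Xi_{n+\ell}$, compatible with composition.

*The map $\phi_1$ is surjective for $n\gg0$.* By Theorem 5.2.1, a component of $\mathscr M_{n+1}$ contains sheaves singular at some soft point $z$. They form a locus of codimension at most $r+1$. By Theorem 4.3.2, one of them, $F$, has a stable $m_0$-simple hull $E$. Choose $F\subset F_1\subset E$ with $F_1/F$ of length one at $z$. Then $F_1\in\mathscr M_n^\circ$. The kernels of all length one quotients of $F_1$ at soft points form a connected family in $\mathscr M_{n+1}^\circ$. It contains $F$ and the soft subsheaves of $F_1$ of colength one, as required.

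*Any two elements $Z,Z'$ of $\Xi_n$ are identified by some $\phi_\ell$.* Choose $F,F'$ as in Lemma 5.3.1, and let $T=E/F\cong E'/F'$. Then $[E]=[E']$, so Proposition 5.3.2 gives a connected family $(E_t)$. Each $E_t$ is isomorphic to $E$ near every point of $\operatorname{Supp}T$. So the surjections $E_t\to T$ form an open subset of a vector bundle which meets every fiber. Their kernels form a connected family $(F_s)$ containing soft subsheaves of $F$ and of $F'$.

A non-scalar map $F_s\to F_s(m_0)$ does not preserve a general soft subsheaf of colength one. Passing to a soft subsheaf creates no new maps of this kind. So if $\ell'\ge\max_s\hom(F_s,F_s(m_0))$, every $F_s$ has an $m_0$-simple soft subsheaf of colength $\ell'$.

These $m_0$-simple subsheaves form a connected family in the smooth locus of some $\mathscr T_{n+\ell}$, and so lie in one irreducible component of it. The family contains soft subsheaves of $F$ and $F'$, which belong to the open substack $\mathscr M_{n+\ell}$. Hence $\phi_\ell(Z)=\phi_\ell(Z')$.

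As $\Xi_n$ is finite, the two assertions show that $\Xi_{n+\ell}$ has one element for all large $\ell$. ∎

**Remark 5.4.1.** If some $v_n$ is the class of a vector bundle, then the general member of $\mathscr M_n$ is locally free for $n\gg0$. Indeed, soft subsheaves of that bundle lie in $\mathscr T_n^b$ for a fixed $b$, and every component of $\mathscr T_n^b$ meets $\mathscr M_n$. So the general member is locally free at stacky points. It has no soft singular points by the proof of Lemma 5.3.1.

**Remark 5.4.2.** In rank one every sheaf has hull $L$, so $\mathscr M_n$ is smooth. The proof of Lemma 5.3.1 applies, except that soft singular points now occur. By Lemma 3.4.1 they have length one for a general member, and they can be moved just like forced points. Since $F$ is determined by $L/F$, each $\mathscr M_n$ is irreducible or empty. Compare [Hu] for Hilbert schemes of orbisurfaces with isolated stacky points.

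### 5.5. Numerical classes

**Proposition 5.5.1.** *Suppose $\mathscr X$ is trivial on every $\widetilde D_i$. Let $v,v'$ be classes of torsion free sheaves with the same rank $r\ge2$ and the same determinant. If they have the same Euler pairings with all sheaves supported on the stacky locus, then $v'-v\in\mathbf Z\,\mathrm{pt}$.*

*Proof.* Proposition 5.1.1 and Lemma 5.3.1 give vector bundles $E,E'$ with $v'-v=[E']-[E]$. They have isomorphic fibers and determinants. For $m\gg0$, let $P$ and $P'$ be the cokernels of general maps $E(-m)\to E$ and $E(-m)\to E'$. Their divisors $C,C'\in|\mathscr O(rm)|$ avoid the special points and contain no $D_i$. We have $v'-v=[P']-[P]$.

Join $C$ and $C'$ by a curve in the linear system whose generic member is smooth. After a finite base change, Tsen's theorem gives an invertible twisted sheaf on the generic member. Extend it to a flat family. This family has constant determinant, and its fibers at $C$ and $C'$ have the same generic lengths as $P$ and $P'$. Hence $[P']-[P]$ is, in $\overline K$, a combination of simple sheaves at non-special points.

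By hypothesis, the curves $\Gamma_\beta$ over $D_i$ are copies $\Gamma_{ij}$ of $\widetilde D_i$, indexed by $j\in\mathbf Z/e_i$. The conormal character shifts $j$ by one. The simple sheaves at ordinary points of $\Gamma_{ij}$ have a single class $S_{ij}$, so
$$v'-v\equiv\sum n_{ij}S_{ij}\pmod{\mathbf Z\,\mathrm{pt}} .$$
The derived restriction of $S_{ij}$ to $\widetilde D_i$ has character $j$ in degree $0$ and character $j+1$ in degree $-1$. Pairing with an invertible eigensheaf on $\Gamma_{ij}$ gives $n_{i,j-1}=n_{ij}$. Finally $\sum_jS_{ij}=\mathrm{pt}$, because $k[y]/(y^{e_i})$ deforms to $k[y]/(y^{e_i}-c)$. ∎

Since $\mathrm{pt}$ is not numerically trivial, part (3) of the Theorem follows.

For the Corollary we may extend scalars to the algebraic closure. The pairings with sheaves supported at isolated stacky points depend only on the prescribed virtual representations. By Proposition 5.5.1, the sheaves in question are then exactly the torsion free sheaves of the classes $v_n$, for a single $v$. As $\Delta(v_n)=\Delta(v)+2rn$, the Corollary follows from part (1).

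**Example 5.5.2.** The following example, in the spirit of [AM], shows that part (3) needs a hypothesis. Assume $\operatorname{char}k\ne2$. Let $A$ be an elliptic curve with a point $\tau$ of order 2. Let $G=(\mathbf Z/2)^2$ act on $A\times\mathbf P^1$, with generators acting by translation $t_\tau$ on $A$ and by $\iota:z\mapsto-z$ on $\mathbf P^1$. Put $X=[(A\times\mathbf P^1)/G]$, with the gerbe for which the two generators lift to anticommuting involutions.

For a class $w$, let $\lambda(w)\in\operatorname{Pic}A$ be the determinant of the $\iota$-invariant part of its derived restriction to $A\times0$. Then $\lambda(w)\otimes t_\tau^*\lambda(w)=\det w|_{A\times0}$. The map $\lambda\mapsto\lambda\otimes t_\tau^*\lambda$ has finite fibers, so $\lambda$ is well defined on $\overline K$.

Let $S_0$ and $S_\infty$ be simple sheaves on the two stacky curves. They are numerically equivalent, since $2S_0=2S_\infty=\mathrm{pt}$. But $\lambda(S_\infty)$ is trivial, while $\lambda(S_0)=\mathscr O([p]-[p+\tau])$, for some $p\in A$, is not.

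The twisted bundle $\mathscr O^{\oplus2}$ given by the irreducible projective representation of $G$ surjects onto both $S_0$ and $S_\infty$. The two kernels have the same determinant and numerical class, and different classes in $\overline K$. By the Theorem, the stack of semistable sheaves with this determinant and numerical class minus $n\,\mathrm{pt}$ is disconnected for all large $n$.
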